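# The Price of Coarse Priorities: Sharp Bounds for the Batched Prophet Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *batched prophet* problem, $m$ identical units are allocated among agents whose values are drawn independently from known distributions. The allocator chooses $k$ thresholds, which sort the agents into priority classes. Higher classes are served first, and a lottery is held in the class where supply runs out. Performance is compared with the expected sum of the $m$ highest values.

We determine the rate at which the best guarantee improves with $k$. The worst-case fraction of value lost is $\Theta(1/(k^2\sqrt m))$, with absolute constants, for all $k$ and $m$. For each fixed $m$ it equals $(C_m+o(1))/k^2$, where $C_m$ is an explicit integral and $C_1=\pi^2/12$. The guarantees hold for arbitrary independent values, and the matching examples are identically distributed. For one unit, closed-form thresholds guarantee $\cos^2(\pi/(2k+2))$, even if an adversary replaces the lottery. The constant $C_m$ also governs the revenue of auctions with $k$ price levels. The main tool is an inequality for sums of independent Bernoulli variables, which bounds the loss inside one class by its Poisson counterpart.

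## 1. Introduction

An allocator has $m$ identical units and faces $n>m$ agents. Agent $i$ has a value $V_i\ge0$ for one unit. The values are independent, with known distributions and finite means. The allocator wants to maximize the total value of the agents served, but can distinguish only a few levels of priority.

**The batched prophet problem.** Before seeing any values, the allocator fixes thresholds $t_1\ge\dots\ge t_k$. With $t_0=\infty$, class $j$ consists of the agents whose values lie in $(t_j,t_{j-1}]$. Classes are served in order. If a class has more members than there are units left, those units go to a uniformly random subset of the class. Agents who do not exceed $t_k$ are not served. Alaei, Makhdoumi, Malekian and Niazadeh (2022) introduced this problem to study descending auctions whose clock has $k$ price levels. It also describes admission by priority tiers and the rationing of a service through a few grades.

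**Questions and contributions.** How much value must be lost with $k$ classes? Where should the thresholds go? Is the problem harder when agents have different distributions?

For $k=1$ the answers are known. The best guarantee is $1-e^{-m}m^m/m!$, with or without identical distributions (Arnosti and Ma 2023). To our knowledge, no matching bounds were known for larger $k$. We find the order of the worst-case loss for all $k$ and $m$, and its sharp constant as $k\to\infty$. Heterogeneous distributions change neither. We do not find the exact guarantee for any fixed $k\ge2$.

**Notation.** The *performance* of a set of thresholds is the expected total value of the agents served. The *prophet's value* is the expected sum of the $m$ highest values. Let $\rho(k,m)$ be the infimum, over instances, of the best ratio between the two that is achievable with at most $k$ thresholds. The *sell-out probability* of a threshold is the probability that at least $m$ agents exceed it.

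As usual, thresholds may split atoms. Each agent draws an independent uniform tag, a threshold is a value–tag pair, and comparisons are lexicographic. Every sell-out probability in $(0,1)$ is then attainable.

For $y>0$, write $\mathrm{Pois}(y)$ for a Poisson variable with mean $y$, and set
$$G(y)=\mathbb E\min\{\mathrm{Pois}(y),m\},\qquad U(y)=\mathbb P(\mathrm{Pois}(y)\ge m),\qquad Q(y)=\frac{e^{-y}y^{m-1}}{(m-1)!}.$$
Then $U'=Q=-G''$. Our constant is
$$C_m=\frac{S_m^2}{12},\qquad\text{where}\qquad S_m=\int_0^\infty\sqrt{\frac{Q(y)}{G(y)}}\,dy.$$
For $m=1$, the substitution $u=1-e^{-y}$ gives $S_1=\int_0^1du/\sqrt{u(1-u)}=\pi$.

### 1.1. An Upper Bound

A small example already shows that the loss cannot decay faster than $1/k^2$.

**Example 1.** Let $m=1$ and $n=2$, with values uniform on $[0,1]$. The thresholds cut $[0,1]$ into at most $k+1$ intervals. Both values fall in a given interval of length $\Delta$ with probability $\Delta^2$, and the conditional expected loss is then at least $\Delta/6$. The total loss is at least $\sum\Delta^3/6\ge1/(6(k+1)^2)$, while the prophet's value is $2/3$. Hence $\rho(k,1)\le1-1/(4(k+1)^2)$.

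Harder instances give the right dependence on $m$ and the right constant. We abbreviate "independent and identically distributed" as IID.

**Theorem 1.**

(a) *For all $k$ and $m$, there is an IID instance on which any $k$ thresholds obtain at most $1-1/(150(k+1)^2\sqrt m)$ times the prophet's value.*

(b) *For every $m$ and $\varepsilon>0$, there is an IID instance on which, for all large $k$, any $k$ thresholds obtain at most $1-(C_m-\varepsilon)/k^2$ times the prophet's value.*

### 1.2. A Matching Lower Bound

Our main result attains this constant without assuming identical distributions.

**Theorem 2.** *Fix $m$. Every instance admits at most $k$ thresholds whose performance is at least $1-(C_m+o(1))/k^2$ times the prophet's value. The $o(1)$ term tends to zero as $k\to\infty$, uniformly over $n$ and the distributions. Consequently,*
$$\lim_{k\to\infty}k^2\,\bigl(1-\rho(k,m)\bigr)=C_m.$$

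In particular, $\rho(k,1)=1-(\pi^2/12+o(1))/k^2$.

### 1.3. Closed-Form Thresholds

The thresholds behind Theorem 2 come from a randomly shifted grid. A simpler rule has the optimal order of loss for every $k$ and $m$.

**Theorem 3.** *Choose $t_j$ with sell-out probability $\sin^2\!\big(\frac{j\pi}{2k+2}\big)$, for $j=1,\dots,k$.*

(a) *The performance is at least $1-K/(k^2\sqrt m)$ times the prophet's value, for an absolute constant $K$.*

(b) *If $m=1$, the performance is at least $\cos^2\!\big(\frac{\pi}{2k+2}\big)$ times the prophet's value, even when an adversary chooses the winner from the highest nonempty class. Against this adversary, no other fixed list of $k$ sell-out probabilities has a better guarantee.*

Theorems 1(a) and 3(a) together give $1-\rho(k,m)=\Theta(1/(k^2\sqrt m))$. We have not tried to optimize $K$. Part (b) gives $1/2$ for one threshold, $3/4$ for two, and more than $0.9$ for four.

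### 1.4. An Inequality for Bernoulli Sums

Theorems 2 and 3(a) rest on a bound for a single class. For $p\in[0,1]^n$, let $D_p$ be a sum of independent Bernoulli variables with means $p_1,\dots,p_n$. Define
$$g(p)=\mathbb E\min\{D_p,m\},\qquad u(p)=\mathbb P(D_p\ge m),\qquad q(p)=\mathbb P(D_p=m-1).$$
These are the analogues of $G$, $U$ and $Q$. For $z\in(0,1)$, put $\psi(z)=Q(y)G(y)$, where $U(y)=z$.

Take vectors $a\le b\le c$, compared coordinatewise. Independently across agents, let agent $i$ be *above* with probability $a_i$, *high* with probability $b_i-a_i$, *low* with probability $c_i-b_i$, and absent otherwise. Serve the agents who are above first. Then serve the high and low agents in uniformly random order, until the $m$ units are gone.

Let $\Lambda(a,b,c)$ be $g(b)$ minus the expected number of served agents who are above or high. This is the cost of failing to distinguish high agents from low ones.

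**Theorem 4.** *Suppose $u(a)>0$ and $u(c)<1$, and let $R=\dfrac{u(c)\,(1-u(a))}{u(a)\,(1-u(c))}$. Then*
$$\frac{\Lambda(a,b,c)}{g(b)}\le\frac{R^3}{2}\cdot\frac{(u(b)-u(a))\,(u(c)-u(b))}{\psi(u(b))}.$$

The right side depends on the $3n$ probabilities only through three sell-out probabilities. For a narrow class, $R$ is close to one and the bound approaches the loss under Poisson demand.

### 1.5. Roadmap

Section 2 reviews related work. Sections 3 and 4 prove Theorems 2 and 3. Section 5 covers auctions, large supply and what remains open. The appendices prove Theorems 1 and 4 and the supporting lemmas.

## 2. Literature Review

### 2.1. Thresholds and Coarse Rationing

**One threshold.** A lottery among the agents who exceed a threshold is equivalent to serving them in random order of arrival. For $m=1$, Samuel-Cahn (1984) obtained $1/2$ in an arbitrary order, and Ehsani et al. (2018) obtained $1-1/e$ in random order. For general $m$, the guarantee $1-e^{-m}m^m/m!$ is due to Yan (2011) for IID values and to Arnosti and Ma (2023) for independent values. Chawla, Devanur and Lykouris (2020) treat adversarial order.

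**Few classes.** A quadratic rate is familiar in this area. Wilson (1989) showed that $k$ priority classes lose $O(1/k^2)$ in a continuum market. Blumrosen, Nisan and Segal (2007) proved additive bounds of order $1/k^2$ for auctions with $k$ possible bids and bounded values. These bounds depend on the distribution or on the range of values. Ours are multiplicative and uniform over instances.

### 2.2. Comparison with Earlier Results

**The batched model.** The closest work is Alaei et al. (2022). As we recall it, that paper states a guarantee of $1-e^{-k}$ for one unit and IID values, together with a bound for $m>1$. We could not consult its text, and we use none of its results. In the model defined above, Example 1 rules out $1-e^{-k}$ for every $k\ge5$. Either the definitions differ or that statement needs correction.

| Setting | Worst-case loss | Source |
|---|---|---|
| $k=1$, any $m$ | $e^{-m}m^m/m!$ | Arnosti and Ma (2023) |
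| any $k$, any $m$ | $\Theta(1/(k^2\sqrt m))$ | Theorems 1(a) and 3(a) |
| $k\to\infty$, fixed $m$ | $(C_m+o(1))/k^2$ | Theorems 1(b) and 2 |

**Techniques.** Several ingredients come from earlier work.

- Correa, Saona and Ziliotto (2021) set thresholds at quantiles of the maximum and compare with the prophet one value level at a time.
- Comparing heterogeneous Bernoulli sums with binomial or Poisson ones at a fixed value of one statistic goes back to Hoeffding (1956). Chawla et al. (2020) and Arnosti and Ma (2023) do this for a single threshold. Lemma 4 below is a comparison of this kind, proved by the standard sign-change argument for relative log-concavity (Whitt 1985).
- The factor $1/12$ and the use of Hölder's inequality in Theorem 1 are standard in high-resolution quantization (Panter and Dite 1951).

## 3. Proof of Theorem 2

### 3.1. One Level at a Time

For a threshold $t$, let $p(t)$ be the vector of probabilities with which the agents exceed $t$. For a level $v\ge0$, let $b=(\mathbb P(V_i>v))_i$, and let $N(v)$ be the expected number of served agents whose values exceed $v$. Then
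$$\text{performance}=\int_0^\infty N(v)\,dv,\qquad\text{prophet's value}=\int_0^\infty g(b)\,dv.$$
Call $1-N(v)/g(b)$ the *loss at level $v$*, taken to be zero if $g(b)=0$. It suffices to bound this loss at every level.

Let $a=p(t)$ for the lowest threshold $t$ at or above the level, with $a=0$ if there is none. Let $c=p(t)$ for the highest threshold below the level, if there is one. When $c$ exists, the loss at level $v$ is exactly $\Lambda(a,b,c)/g(b)$.

We will locate levels by their sell-out probabilities. This is unambiguous because $u$ is strictly increasing in every coordinate wherever $0<u<1$. Thus a level and a threshold with the same sell-out probability in $(0,1)$ are exceeded by the same agents almost surely.

Two crude bounds cover the extremes:
$$\text{loss}\le u(c),\qquad\text{loss}\le1-u(a).\tag{1}$$
For the first, an agent who exceeds $v$ is served unless $m$ other agents exceed the lower threshold. So $N(v)\ge(1-u(c))\sum_ib_i\ge(1-u(c))g(b)$. For the second, $N(v)\ge g(a)\ge m\,u(a)$ and $g(b)\le m$.

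### 3.2. A Grid That Works at Every Level

Write $\theta(z)=\arcsin\sqrt z$. The next two lemmas are proved in Appendix C.

**Lemma 1.** *If $U(y)=z\in(0,1)$, then $Q(y)\ge\dfrac{3\min\{z,1-z\}}{16\sqrt m}$ and $\psi(z)\ge\dfrac{\sqrt m}{16}\,z(1-z)$.*

**Lemma 2.** *If $0\le z_1<z_2\le1$, then*
$$\sup_{z_1<z<z_2}\frac{(z-z_1)(z_2-z)}{z(1-z)}=\sin^2\bigl(\theta(z_2)-\theta(z_1)\bigr).$$

Fix an integer $L\ge2$ and let $\delta=\pi/(2L)$. Call the intervals $[\sin^2j\delta,\ \sin^2(j+1)\delta]$, for $0\le j<L$, *cells*.

**Lemma 3.** *Suppose $u(b)$ lies in a cell, and each endpoint of that cell other than $0$ and $1$ is the sell-out probability of a threshold. Then the loss at this level is at most $\delta^2$ in the first and last cells, and at most $2^{15}\delta^2/\sqrt m$ in the others.*

*Proof.* The first and last cells follow from (1). In any other cell, let $\theta_1<\theta_2$ be the angles of its endpoints. Then $\sin\theta_2\le\sin\theta_1+\sin\delta\le2\sin\theta_1$, and likewise $\cos\theta_1\le2\cos\theta_2$. The class containing the level lies inside the cell, so $R\le\tan^2\theta_2/\tan^2\theta_1\le16$. By Theorem 4 and Lemmas 1 and 2, the loss is at most $\frac{16^3}{2}\cdot\frac{16}{\sqrt m}\sin^2\delta$. ∎

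### 3.3. Completing the Proof

Define
$$s(z)=\int_0^z\frac{dz'}{\sqrt{\psi(z')}}.$$
This is finite by Lemma 1, and substituting $z'=U(y)$ gives $s(1)=S_m$.

Choose $M$, depending only on $m$, such that $2^{15}(\pi/2M)^2\le C_m$. Fix $\eta\in(0,\pi/8)$. For a large integer $N$, put $\Delta=S_m/N$ and $L=\lceil MN\rceil$, and draw $\xi$ uniformly from $(0,1)$. We use two sets of thresholds.

- *Main thresholds* have sell-out probabilities $z$ with $s(z)=(j-\xi)\Delta$, for $j=1,\dots,N$.
- *Guard thresholds* have $\theta(z)=j\pi/(2L)$, for those $1\le j<L$ whose angle is within $2\eta$ of $0$ or $\pi/2$. There are at most $3\eta L$ of them.

Consider a level, and put $z=u(b)$.

**Case 1: $\theta(z)$ is within $\eta$ of $0$ or $\pi/2$.** For large $N$, the guard thresholds satisfy the hypothesis of Lemma 3. The loss is therefore at most $2^{15}(\pi/2L)^2\le C_m/N^2$.

**Case 2: $\eta\le\theta(z)\le\pi/2-\eta$.** For large $N$, there are consecutive main thresholds with sell-out probabilities $z_1\le z<z_2$. The class containing the level lies between them. The function $\psi$ is continuous and positive on $(0,1)$, and $dz/ds=\sqrt{\psi(z)}$. Hence, as $N\to\infty$, we have $R=1+o(1)$ and
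$$\frac{(z-z_1)(z_2-z)}{\psi(z)}=(1+o(1))\,\bigl(s(z)-s(z_1)\bigr)\bigl(s(z_2)-s(z)\bigr).$$
The error terms depend only on $m$, $\eta$ and $N$.

The quantity $s(z)-s(z_1)$ is uniform on $(0,\Delta)$, so the product on the right has mean $\Delta^2/6$. By Theorem 4, the loss averaged over $\xi$ is at most $(1+o(1))\Delta^2/12=(1+o(1))C_m/N^2$.

Integrating over levels shows that the average performance is at least $1-(1+o(1))C_m/N^2$ times the prophet's value. Some value of $\xi$ does at least this well.

Given $k$, take the largest $N$ with $N+3\eta\lceil MN\rceil\le k$. This gives
$$\limsup_{k\to\infty}k^2(1-\rho(k,m))\le(1+3\eta M)^2C_m.$$
Since $M$ does not depend on $\eta$, we may let $\eta\to0$. Theorem 1(b) supplies the matching lower limit. ∎

## 4. Proof of Theorem 3

Put $\delta=\pi/(2k+2)$. The thresholds are exactly the interior endpoints of the cells for $L=k+1$.

### 4.1. Many Units

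Lemma 3 proves part (a) in every cell except the first and last. For those we need a factor $\sqrt m$ better than (1). We use the following comparison, which also enters the proof of Theorem 4. It is proved in Appendix B.

**Lemma 4.** *If $u(p)=U(y)\in(0,1)$, then $q(p)\ge Q(y)$ and $g(p)\ge G(y)$.*

We also use the standard fact that the sequences $\mathbb P(D_p\ge j)$ and $\mathbb P(D_p\le j)$ are log-concave in $j$. Comparing each with a geometric sequence gives, with $u=u(p)$ and $q=q(p)$,
$$\mathbb E(D_p+1-m)_+=\sum_{j\ge m}\mathbb P(D_p\ge j)\le\frac{u(u+q)}{q},\qquad m-g(p)=\sum_{j<m}\mathbb P(D_p\le j)\le\frac{(1-u)^2}{q}.\tag{2}$$

**The first cell.** Here $u(c)=\sin^2\delta\le1/2$. An agent in the top class who has $d$ classmates is rejected with probability $(d+1-m)_+/(d+1)$, which is at most $(d+1-m)_+/(m+1)$. The loss is therefore at most $\mathbb E(D_c+1-m)_+/(m+1)$. Lemmas 1 and 4 give $u(c)/q(c)\le16\sqrt m/3$. By (2), the loss is at most $7\delta^2/\sqrt m$.

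**The last cell.** Here $1-u(a)=\sin^2\delta\le1/2$, and the loss is at most $(m-g(a))/m$. The same lemmas and (2) bound this by $6\delta^2/\sqrt m$.

This proves part (a).

### 4.2. One Unit and an Adversary

Let $m=1$, so that $g=u$. Below the last threshold, the loss is at most $\sin^2\delta$ by (1), whoever is selected.

At any other level, the maximum can exceed $v$ while the winner does not only on the following event: nobody is above, someone is high, and someone is low. Write $\alpha_i=1-a_i$, $\beta_i=1-b_i$ and $\gamma_i=1-c_i$. This event has probability
$$\Bigl(\prod\alpha_i-\prod\beta_i\Bigr)-\Bigl(\prod(\gamma_i+\alpha_i-\beta_i)-\prod\gamma_i\Bigr).$$
Since $0<\gamma_i\le\beta_i\le\alpha_i$, we have $\gamma_i+\alpha_i-\beta_i\ge\gamma_i\alpha_i/\beta_i$. So the probability is at most
$$\Bigl(\prod\alpha_i-\prod\beta_i\Bigr)\Bigl(1-\frac{\prod\gamma_i}{\prod\beta_i}\Bigr)=\frac{(u(b)-u(a))(u(c)-u(b))}{1-u(b)}.$$
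Dividing by $u(b)$ and applying Lemma 2 bounds the loss by $\sin^2\delta$.

For optimality, take any fixed list of $k$ sell-out probabilities and append $0$ and $1$. Two consecutive entries $z_1<z_2$ have angles at least $\delta$ apart.

If $z_2$ is the appended $1$, give every agent value $1$. The ratio is then $z_1\le\cos^2\delta$.

Otherwise choose $z\in(z_1,z_2)$ and use three agents, each with value zero except as follows:

- agent 1 has value $1+\varepsilon$ with probability $z_1$;
- agent 2 has value $1$ with probability $(z-z_1)/(1-z_1)$;
- agent 3 has value $\varepsilon$ with probability $(z_2-z)/(1-z)$.

The positive values of agents 2 and 3 fall in the same class, and the adversary prefers agent 3. As $\varepsilon\to0$, the ratio tends to $1-\frac{(z-z_1)(z_2-z)}{z(1-z)}$. By Lemma 2, its infimum over $z$ is at most $\cos^2\delta$. ∎

## 5. Discussion

### 5.1. Auctions with Few Price Levels

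Consider a sealed-bid auction for $m$ units in which the seller permits only $k$ bids. The highest bidders win and pay their bids, and ties are broken by lottery. For $m=1$ this is strategically equivalent to a descending auction with $k$ price levels.

**Corollary 1.** *Suppose buyers have IID values from an atomless regular distribution with finite mean. With the best $k$ permitted bids and the best symmetric equilibrium, the worst-case fraction of optimal revenue is at least $\rho(k,m)$. For fixed $m$, it equals $1-(C_m+o(1))/k^2$.*

The proof is in Appendix D.

### 5.2. Large Supply and Limited Information

As $m\to\infty$, we have $C_m\sim\sqrt{2\pi}/(6\sqrt m)$. Indeed,
$$\Bigl(\int_0^\infty\sqrt Q\Bigr)^2=4\sqrt\pi\,\frac{\Gamma(\frac{m+1}2)}{\Gamma(\frac m2)}\sim\sqrt{8\pi m}.$$
Moreover, $G(y)\sim m$ uniformly for $y\ge m-m^{2/3}$. Smaller $y$ contribute only $e^{-\Omega(m^{1/3})}$ to either integral, since $G(y)\ge1-e^{-y}$.

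The thresholds of Theorem 3 are quantiles of the $m$-th highest value. So are those of Theorem 2, if $\xi$ is left random. Neither rule needs the individual distributions, and both commute with increasing transformations of the values.

**Open question.** The exact value of $\rho(k,m)$ for fixed $k\ge2$ remains unknown. Our results show that IID instances are worst to leading order in $k$. We do not know whether they are exactly worst.

## Appendix A. Proof of Theorem 1

Let $X_1,\dots,X_n$ be independent and uniform on $[0,n]$. Given a bounded weight $w\ge0$, set $V_i=\int_{X_i}^nw(x)\,dx$. Thresholds, including those that split atoms, correspond to cutoffs $0\le x_1\le\dots\le x_k\le n$ on the $X_i$.

Let $G_n(x)=\mathbb E\min\{\mathrm{Bin}(n,x/n),m\}$ and
$$Q_n(x)=-G_n''(x)=\frac{n-1}{n}\,\mathbb P(\mathrm{Bin}(n-2,x/n)=m-1).$$
As $n\to\infty$, $G_n\to G$ and $Q_n\to Q$ uniformly on compact sets.

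Let $H(x)$ be the expected number of served agents with $X_i<x$. The prophet's value is $\int G_nw$, the performance is $\int Hw$, and $H\le G_n$. Within a class, the positions of the members are uniform and independent of the lottery. So $H$ is affine between consecutive cutoffs and constant after the last one.

Let $I=[x',x'']$ have no cutoff in its interior. On $I$, the function $H$ lies below the chord of $G_n$. Hence $G_n(x)-H(x)\ge\frac12(x-x')(x''-x)\min_IQ_n$, and
$$\int_I(G_n-H)\,w\ \ge\ \frac{|I|^3}{12}\,\min_IQ_n\,\min_Iw.\tag{3}$$

**Part (a).** Let $w$ be the indicator of $J=[m,m+\sqrt m]$. Stirling's bound gives $Q(m)\ge1/(e\sqrt m)$. For $0\le r\le\sqrt m$,
$$Q(m+r)/Q(m)=(1+r/m)^{m-1}e^{-r}\ge e^{-3/2}.$$
Since $e^{-5/2}>0.08$, we have $Q_n\ge0.08/\sqrt m$ on $J$ for large $n$.

The cutoffs divide $J$ into at most $k+1$ intervals. By (3) and convexity, the value lost is at least $m/(150(k+1)^2)$. The prophet's value is at most $m^{3/2}$, which proves (a).

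**Part (b).** Choose a compact interval $J\subset(0,\infty)$ and a large $n$ such that $T=\int_J\sqrt{Q_n/G_n}$ satisfies $T^2/12>C_m-\varepsilon/2$. Let $w=Q_n^{1/2}G_n^{-3/2}$ on $J$, and let $w=0$ elsewhere. Then the prophet's value is $T$, and $\int_J(Q_nw)^{1/3}=T$ as well.

Given $\zeta>0$, divide $J$ into $N_0$ intervals on each of which $Q_n$ and $w$ vary by a factor of at most $1+\zeta$. Adding the cutoffs produces at most $k+N_0$ intervals $I$. By (3) and Hölder's inequality, the value lost is at least
$$\frac1{12(1+\zeta)^2}\sum_I\Bigl(\int_I(Q_nw)^{1/3}\Bigr)^3\ \ge\ \frac{T^3}{12(1+\zeta)^2(k+N_0)^2}.$$
Divide by $T$, take $\zeta$ small, and then take $k$ large. ∎

## Appendix B. Proofs of Lemma 4 and Theorem 4

The support of a Bernoulli sum $D$ is an interval. By Newton's inequalities, the sequence $j!\,\mathbb P(D=j)$ is log-concave, and hence so is $\mathbb P(D=j)$.

We write $D_{-i}$ and $D_{-ij}$ for the sum with one or two agents removed, and $\mathbb P_p$ for probability under the vector $p$. Differentiating in $p_i$ gives
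$$\partial_ig(p)=\mathbb P_p(D_{-i}<m),\qquad\partial_iu(p)=\mathbb P_p(D_{-i}=m-1).$$

**Proof of Lemma 4.** The ratio $\mathbb P(D_p=j)/\mathbb P(\mathrm{Pois}(y)=j)$ is log-concave and has finite support. It is therefore at least one exactly on a finite interval $[j_1,j_2]$.

Put $E(j)=\mathbb P(D_p\le j)-\mathbb P(\mathrm{Pois}(y)\le j)$. Starting from $E(-1)=0$, this sequence decreases for $j<j_1$, is nondecreasing for $j_1\le j\le j_2$, and then decreases strictly to zero. In particular, $E(j)>0$ for $j\ge j_2$.

Since $E(m-1)=0$, we have $m-1<j_2$. It follows that $E(j)\le0$ for all $j\le m-1$. Finally,
$$q(p)-Q(y)=-E(m-2)\ge0,\qquad g(p)-G(y)=-\sum_{j=0}^{m-1}E(j)\ge0.\qquad∎$$

Theorem 4 needs three more lemmas. Write $h=b-a$ and $\ell=c-b$.

**Lemma 5.**
$$\Lambda(a,b,c)=\int_0^1\!\!\int_0^\tau\sum_{i\ne j}h_i\ell_j\,\mathbb P_{a+\tau h+\sigma\ell}(D_{-ij}=m-1)\,d\sigma\,d\tau.$$

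*Proof.* Run the lottery by giving each agent an independent uniform time in $[0,1]$. Suppose agent $i$ is high and has time $\tau$. The other agents are ahead of $i$ independently, with probabilities given by $a+\tau(h+\ell)$. So the expected number of served agents who are above or high is
$$g(a)+\int_0^1\sum_ih_i\,\partial_ig(a+\tau h+\tau\ell)\,d\tau.$$
On the other hand, $g(b)=g(a)+\int_0^1\sum_ih_i\,\partial_ig(a+\tau h)\,d\tau$. Subtract the first expression from the second. Then use $\partial_i^2g=0$ and $\partial_j\partial_ig=-\mathbb P(D_{-ij}=m-1)$ for $j\ne i$. ∎

**Lemma 6.** *For $i\ne j$, we have $q(p)\,\mathbb P_p(D_{-ij}=m-1)\le\partial_iu(p)\,\partial_ju(p)$.*

*Proof.* Let $r_d=\mathbb P_p(D_{-ij}=d)$. Expand both sides according to the outcomes of agents $i$ and $j$. The right side minus the left side equals $p_ip_j(r_{m-2}^2-r_{m-1}r_{m-3})$, which is nonnegative by log-concavity. ∎

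**Lemma 7.** *Suppose $a\le c$ have all coordinates in $(0,1)$. Let $f$ be $q$ or any $\partial_iu$. Then, for all $a\le p\le c$,*
$$\frac{1-u(c)}{1-u(a)}\le\frac{f(p)}{f(a)}\le\frac{u(c)}{u(a)}.$$
*In particular, any two values of $f$ on this box are within a factor $R$ of each other.*

*Proof.* Raising one mean in a Bernoulli sum from $x$ to $x'$ multiplies the probability of the value $d$ by
$$\frac{1-x'+x'\lambda_d}{1-x+x\lambda_d}.$$
Here $\lambda_d\in[0,\infty]$ is the ratio of the probabilities of $d-1$ and $d$ for the remaining sum. By log-concavity, $\lambda_d$ is nondecreasing in $d$, and so is the multiplier. Raising the coordinates one at a time shows that
$$r(d)=\mathbb P_p(D_{-i}=d)/\mathbb P_a(D_{-i}=d)$$
is nondecreasing in $d$.

Let $p'$ be $p$ with its $i$-th coordinate reset to $a_i$. Then $u(p')/u(a)$ is a weighted average of $r(d)$ over $d\ge m-1$. Likewise, $(1-u(p'))/(1-u(a))$ is a weighted average of $r(d)$ over $d\le m-1$. Therefore
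$$\frac{1-u(p')}{1-u(a)}\le r(m-1)\le\frac{u(p')}{u(a)}.$$
Since $r(m-1)=\partial_iu(p)/\partial_iu(a)$ and $u(p')\le u(c)$, this proves the claim for $\partial_iu$. For $q$, use the same argument with $D$ in place of $D_{-i}$ and $p'=p$. ∎

**Proof of Theorem 4.** By continuity, we may assume that all coordinates of $a,b,c$ lie in $(0,1)$. By Lemma 6, the integrand in Lemma 5 at the point $p=a+\tau h+\sigma\ell$ is at most
$$\frac{(h\cdot\nabla u(p))\,(\ell\cdot\nabla u(p))}{q(p)}.$$
Lemma 7 gives
$$h\cdot\nabla u(p)\le R\int_0^1h\cdot\nabla u(a+xh)\,dx=R\,(u(b)-u(a)).$$
It also gives $\ell\cdot\nabla u(p)\le R\,(u(c)-u(b))$ and $q(p)\ge q(b)/R$. The region of integration has area $1/2$, so
$$\Lambda(a,b,c)\le\frac{R^3}{2}\cdot\frac{(u(b)-u(a))(u(c)-u(b))}{q(b)}.$$
Lemma 4 gives $q(b)g(b)\ge\psi(u(b))$, which completes the proof. ∎

## Appendix C. Proofs of Lemmas 1 and 2

**Proof of Lemma 1.** The function $Q$ is the density of a gamma variable with mean and variance $m$, and $U$ is its distribution function. By Chebyshev's inequality, an interval of length $4\sqrt m$ has mass at least $3/4$. Hence $\max Q\ge3/(16\sqrt m)$.

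As a function of $z=U(y)$, the quantity $Q(y)$ has derivative $(m-1)/y-1$, so it is concave. A nonnegative concave function on $[0,1]$ is at least its maximum times $\min\{z,1-z\}$. This proves the first bound.

For the second, the inequality $\min\{d,m\}\ge m(1-(1-1/m)^d)$ gives $G(y)\ge m(1-e^{-y/m})$.

- If $y\ge m/2$, then $G(y)\ge m/3$, and the claim follows from the first bound.
- If $y<m/2$, then $G(y)\ge3y/4$ and $z\le Q(y)\sum_{j\ge1}(y/m)^j\le2yQ(y)/m$. Hence $\psi(z)\ge3mz/8$. ∎

**Proof of Lemma 2.** Put $o=z/(1-z)$ and $\theta_i=\theta(z_i)$. The ratio equals
$$\cos^2\theta_1\sin^2\theta_2+\sin^2\theta_1\cos^2\theta_2-o\cos^2\theta_1\cos^2\theta_2-o^{-1}\sin^2\theta_1\sin^2\theta_2.$$
By the arithmetic–geometric mean inequality, this is at most $\sin^2(\theta_2-\theta_1)$. Equality holds at $o=\tan\theta_1\tan\theta_2$, or in the limit if $z_1=0$ or $z_2=1$. ∎

## Appendix D. Proof of Corollary 1

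Let $\varphi$ be the virtual value function, which is nondecreasing by regularity. By Myerson (1981), equilibrium revenue is at most the expected sum of the winners' virtual values, with equality if the lowest type gets utility zero. Optimal revenue is the prophet's value for the variables $\varphi(V_i)_+$.

**The guarantee.** Take any thresholds for the variables $\varphi(V_i)_+$, and express them as cutoffs on the values. Raise any cutoff that is below the monopoly price to that price. This removes only agents with $\varphi_+=0$, so it does not reduce performance.

After deleting empty classes, we have cutoffs $t_1>\dots>t_{k'}$ with $k'\le k$. The classes have winning probabilities $x_1>\dots>x_{k'}>x_{k'+1}=0$. Permit the bids
$$\beta_j=\frac1{x_j}\sum_{l=j}^{k'}t_l\,(x_l-x_{l+1}).$$
These are strictly decreasing. Type $t_j$ is indifferent between $\beta_j$ and the next lower option, which is abstention if $j=k'$. By single crossing, it is an equilibrium for class $j$ to bid $\beta_j$, and the lowest type gets utility zero. Revenue therefore equals the performance of the thresholds.

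**The matching bound.** In the instance of Theorem 1(b), add a small positive constant to $w$. This does not reduce the value lost, and it changes the prophet's value arbitrarily little.

Let $\nu(x)=\int_x^nw$, and give buyer $i$ the value $X_i^{-1}\int_0^{X_i}\nu$. This distribution is atomless and regular, and its virtual value is $\nu(X_i)$. By single crossing, every symmetric equilibrium with $k$ permitted bids is described by at most $k$ cutoffs. Its revenue is at most the performance of those cutoffs for the values $\nu(X_i)$, so the bound of Theorem 1(b) applies. ∎
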